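\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{The Krull--Schmidt property over valuation and Pr\"ufer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Krull--Schmidt theorem is shown to fail for finitely generated modules over some valuation domains, and the Pr\"ufer domains over which it holds are determined. It holds over a valuation domain $R$ if and only if either $R/P$ is Henselian for each nonzero prime ideal $P$, or there is a nonzero prime ideal $P$ such that $R_P$ is almost maximal and the quotient field of $R/P$ is real closed, with a completion of degree two. It is also proved that, if $-1$ is a sum of squares in a domain $D$, the theorem holds for torsion-free $D$-modules of finite rank exactly when the integral closure of $D$ is a Henselian valuation domain.
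\end{abstract}
\maketitle

\section{Introduction, terminology and preliminaries}
\label{S:pre}

Throughout, domains are commutative, and fields are counted among valuation domains. A class of modules has the {\it Krull--Schmidt property} (KS) if each of its members is a finite direct sum of indecomposable modules, uniquely up to isomorphism and order of the summands.

A valuation domain $R$ is {\it Henselian} if it extends in only one way to each finite extension of its quotient field. It is {\it maximal} if it is linearly compact in the discrete topology, and {\it almost maximal} if $R/I$ is so for every ideal $I\ne0$. A domain $D$ is {\it $h$-local} if $D/aD$ is a finite product of local rings for every $a\ne0$. We refer to \cite{FuSa} for these notions.

V\'amos \cite{Vam} proved that, over a Henselian valuation domain, KS holds both for finitely generated modules and for torsion-free modules of finite rank; see also \cite{Sid}. The question whether finitely generated modules have KS over {\it every} valuation domain has, to our knowledge, remained open since then. Zanardo \cite{Zan} established it for certain classes of finitely generated modules. For torsion-free modules of finite rank, Butler showed that KS can fail over $\mathbb Z_{(p)}$ (see \cite{Arn}). Failure over large classes of non-Henselian valuation domains, including the discrete ones of rank one, is due to V\'amos and to Goldsmith and May \cite{GoMa}.

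Let $P$ be a prime ideal of a valuation domain $R$. Recall that $PR_P=P$. We write $\kappa(P)=R_P/P$, and $\wh\kappa(P)$ for the completion of this field with respect to the valuation ring $R/P$. We call $P$ {\it branching} if some element of $\wh\kappa(P)\setminus\kappa(P)$ is separable algebraic over $\kappa(P)$. We call $P$ {\it special} if $\kappa(P)$ is real closed and $\wh\kappa(P)=\kappa(P)(\sqrt{-1})$.

In section~\ref{S:fail} non-unique decompositions are constructed from a branching prime. In particular KS fails for sums of three-generated modules over $\mathbb Z_{(3)}+X\mathbb Q[[X]]$. In section~\ref{S:spec} we show that KS can survive at a special prime, although indecomposable modules then need not have local endomorphism rings.

These results are combined in section~\ref{S:fg}, which characterizes the valuation domains, and then the Pr\"ufer domains, whose finitely generated modules have KS. In section~\ref{S:tf} the problem for torsion-free modules of finite rank is settled over all domains, except for some whose integral closure is a valuation domain with a special prime.

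Two nontrivial valuation rings of a field are {\it independent} if they generate it as a ring. The following classical facts, for a field $\kappa$ with a nontrivial valuation, will be used.
\begin{itemize}
\item[(V1)] If $L/\kappa$ is finite and separable, then $\wh\kappa\otimes_\kappa L$ is a product of fields, one for each class of dependent extensions of the valuation to $L$ \cite[VI, \S8.2]{Bou}.
\item[(V2)] A field with two independent Henselian valuation rings is separably closed (F.~K.~Schmidt). A field whose separable closure is a proper finite extension is real closed (Artin--Schreier). See \cite[Chapter 4]{EnPr}.
\item[(V3)] A finite-dimensional $\wh\kappa$-space carries only one Hausdorff vector space topology \cite[VI, \S5.2]{Bou}.
\end{itemize}

\begin{proposition}
\label{P:val}
Let $R$ be a valuation domain and $P$, $Q$ prime ideals. The following assertions hold.
\begin{enumerate}
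\item The branching primes of $R/Q$ correspond to those of $R$ containing $Q$, and the branching primes of $R_Q$ to those strictly contained in $Q$. The same is true of special primes.
\item $R$ is Henselian if and only if it has no branching prime.
\item If $P$ is special and $P\subsetneq Q$, then $\kappa(Q)$ is algebraically closed.
\item If $P$ is the largest branching prime and each element of $\wh\kappa(P)$ is algebraic of degree $\le4$ over $\kappa(P)$, then $P$ is special.
\end{enumerate}
\end{proposition}

\textbf{Proof.}
(1) If $P\subsetneq Q$, then $R/P$ and $R_Q/P$ define the same topology on $\kappa(P)$. A maximal ideal is never branching. The assertion follows.

(2) A prime $P$ is branching exactly when some separable irreducible polynomial over $\kappa(P)$ becomes reducible over $\wh\kappa(P)$. By (V1) this means that $R/P$ has two independent extensions to a finite separable extension of $\kappa(P)$. This is impossible if $R$, and hence $R/P$, is Henselian.

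Conversely let $S_1\ne S_2$ extend $R$ to a finite extension. They are incomparable. Let $N$ be the maximal ideal of the valuation ring $S=S_1S_2$, and $P=N\cap R$. Then $S_1/N$ and $S_2/N$ are independent extensions of $R/P$ to the finite extension $S/N$ of $\kappa(P)$. They remain independent on its maximal separable subextension. So $P$ is branching.

(3) The field $\kappa(Q)$ is the residue field of $R_Q/P$. So it is also that of the completion of this ring, which is a valuation ring of the algebraically closed field $\wh\kappa(P)$.

(4) We may assume that $P=0$, and we write $\kappa=\kappa(0)$. By the proof of (2), distinct extensions of $R$ to a finite extension are independent. The separable closure $E$ of $\kappa$ in $\wh\kappa$ is a proper finite extension of $\kappa$. Since $E$ is separably closed in its completion $\wh\kappa$, (V1) now shows that $E$ is Henselian.

Let $L$ be the normal closure of $E/\kappa$. The extensions of $R$ to $L$ are conjugate, hence all Henselian, and two of them are independent. By (V2), $L$ is separably closed, $\kappa$ is real closed and $E=\kappa(\sqrt{-1})$. As $\wh\kappa$ is algebraic over $\kappa$ and the characteristic is zero, $\wh\kappa=E$.
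\qed

\bigskip
The next proposition extends an argument which is well known for Henselian valuation domains.

\begin{proposition}
\label{P:semi}
Let $D$ be a domain with quotient field $K$, whose integral closure is a Henselian valuation domain. Every $D$-subalgebra $\Lambda$ of a finite-dimensional $K$-algebra is semiperfect.
\end{proposition}

\textbf{Proof.}
The identity is a finite sum of orthogonal primitive idempotents, so we may assume that $\Lambda$ has no nontrivial idempotent. It suffices to show that $T=D[g]$ is local for each $g\in\Lambda$, for then $g$ or $1-g$ is a unit.

The minimal primes $\mathfrak q$ of $T$ are contracted from the artinian ring $K[g]$. So they are finite in number, and each $T/\mathfrak q$ lies between $D$ and a finite extension $L$ of $K$. The valuation rings of $L$ containing $D$ form a chain, and each prime of $T/\mathfrak q$ is the centre of one of them. Hence each irreducible component of $\operatorname{Spec}T$ has only one closed point. Two components which meet have the same closed point. Since $\operatorname{Spec}T$ is connected, $T$ is local.
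\qed

\begin{proposition}
\label{P:swap}
Let $s$ be an endomorphism of a module $F$. Let $A_{jk}$, $j,k\in\{0,1\}$, be submodules such that, for all $j$ and $k$,
\begin{equation}
\label{E:swap}
sA_{0k}\subseteq A_{1k}\subseteq A_{0k},\qquad (1-s)A_{j0}\subseteq A_{j1}\subseteq A_{j0}.
\end{equation}
Then an automorphism of $F\oplus F$ maps $A_{00}\oplus A_{11}$ onto $A_{10}\oplus A_{01}$.
\end{proposition}

\textbf{Proof.}
Take $(x,y)\mapsto(sx-y,\,(1-s)x+y)$, whose inverse is $(u,v)\mapsto(u+v,\,sv-(1-s)u)$.
\qed

\bigskip
A {\it pair} $(F,A)$ over a valuation domain $R$ consists of a free module $F$ of finite rank and a submodule $A$. A morphism $(F,A)\to(F',A')$ is a linear map $F\to F'$ sending $A$ into $A'$. The pair is {\it minimal} if $A\subseteq\mathfrak mF$, where $\mathfrak m$ is the maximal ideal. By uniqueness of projective covers, $(F,A)\mapsto F/A$ is a bijection between the isomorphism classes of minimal pairs and those of finitely generated modules, and it preserves direct sums. So KS holds for one class if and only if it holds for the other. Every pair is the sum of a minimal pair and copies of $(R,R)$. Decompositions into indecomposables exist, by induction on the rank.

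Finally, let $W$ be a valuation domain with maximal ideal $P$. A torsion-free $W$-module $Y$ of finite rank, or a pair $(F,Y)$ over $W$, is {\it thin} if $Y/PY$ has dimension one over $W/P$. Two thin modules, or two thin pairs, are {\it incomparable} if every morphism between them, in either direction, induces zero on these one-dimensional spaces.

\section{Non-unique decompositions}
\label{S:fail}

The general construction comes first. As in the classical theory of local torsion-free groups (see \cite{Arn}), homomorphisms are controlled through the divisible part of a completion. As in the examples of Butler and of Swan and Evans \cite{Eva}, non-uniqueness comes from an algebra which splits after completion.

\begin{theorem}
\label{T:fail}
Let $P$ be a branching prime of a valuation domain $R$, and $W=R_P$. Consider the condition
\begin{itemize}
\item[$(*)$] some element of $\wh\kappa(P)$ is not algebraic of degree $\le4$ over $\kappa(P)$.
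\end{itemize}
The following assertions hold.
\begin{enumerate}
\item If $(*)$ holds, or if there are two incomparable thin $W$-modules, then KS fails for torsion-free $R$-modules of finite rank.
\item Let $P\ne0$. If $(*)$ holds, or if there are two incomparable thin minimal pairs over $W$, then KS fails for finitely generated $R$-modules.
\end{enumerate}
\end{theorem}

\textbf{Proof.}
Write $V=R/P$ and $\kappa=\kappa(P)$, and let $\wh V$ be the valuation ring of $\wh\kappa$.

{\it Four orders.} Let $\alpha\in\wh\kappa\setminus\kappa$ be separable algebraic, with minimal polynomial $f$. After scaling $\alpha$ we have $f\in V[T]$. Let $C$ be the local algebra $\kappa[T]/(f^2)$, $d$ its dimension and $\gamma$ the class of $T$. Since $T-\alpha$ and $f/(T-\alpha)$ are coprime,
\[\wh C=\wh\kappa\otimes_\kappa C=C_1\times C_2,\]
and both factors have dimension $\ge2$.

Let $\Gamma_l$ be the image of $\wh V[T]$ in $C_l$. It is a free $\wh V$-module of rank $\dim C_l$. Fix a nonzero nonunit $a\in V$. Then $\Gamma_l'=\wh V+a\Gamma_l$ is a proper subring of $\Gamma_l$. So
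\[\Gamma_{00}=\Gamma_1\times\Gamma_2,\quad\Gamma_{10}=\Gamma_1'\times\Gamma_2,\quad\Gamma_{01}=\Gamma_1\times\Gamma_2',\quad\Gamma_{11}=\Gamma_1'\times\Gamma_2'\]
are four distinct open bounded subrings of $\wh C$.

By density there is $s\in C$ with $s-(0,1)\in a\Gamma_{00}$. The $\Gamma_{jk}$ satisfy \eqref{E:swap} for this $s$. As $s\in\Gamma_{00}$, its characteristic polynomial has coefficients in $\wh V\cap\kappa=V$. So $s$ stabilizes a finitely generated $V$-submodule spanning $C$. We identify $C$ with $\kappa^d$ by a basis of this submodule, and we lift the matrix of $s$ to $\wt s\in M_d(R)$.

{\it Four $V$-modules.} If $(*)$ holds, choose $\theta\in\wh\kappa$ with $1,\theta,\dots,\theta^4$ linearly independent over $\kappa$. Otherwise put $\theta=\alpha$. Let $h=\theta^2+\theta\gamma\in\wh C$, and define $\pi:\wh C^2\to\wh C$ by $\pi(x,y)=y-hx$. Put
\[B_{jk}=C^2\cap\pi^{-1}(\Gamma_{jk}).\]
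These $V$-modules span $C^2$ and satisfy \eqref{E:swap}. The closure of $B_{jk}$ is the open submodule $\pi^{-1}(\Gamma_{jk})$, whose largest $\wh\kappa$-subspace is $\ker\pi$.

Let $g=(g_{lm})$, with $g_{lm}\in\End_\kappa(C)$, be an endomorphism of $C^2$ sending one of the $B_{jk}$ into one of them. If $(*)$ fails, assume also that $g_{12}=g_{21}=0$. By continuity $g$ preserves $\ker\pi$, that is,
\[g_{21}+g_{22}h=hg_{11}+hg_{12}h.\]
Under $(*)$, the coefficients of $\theta^4$ and of $1$ give $g_{12}=g_{21}=0$. In both cases $\theta$ and $\theta^2$ are independent, so $g_{11}=g_{22}$ and this map commutes with $\gamma$. Hence $g$ is the multiplication by an element $c\in C$. We draw two consequences.
\begin{itemize}
\item[(a)] If $g$ is idempotent, then $g=0$ or $g=1$.
\item[(b)] If $gB_{00}=B_{jk}$, then $j=k=0$.
\end{itemize}
Indeed $C$ is local, which gives (a). In (b), $c$ is a unit and $c\Gamma_{00}=\Gamma_{jk}$. These two rings then have the same ring of multipliers in $\wh C$, so they are equal.

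{\it Proof of (1).} Under $(*)$ take $Y_1=Y_2=W$. Otherwise let $Y_1$, $Y_2$ be incomparable thin modules. Put $Y=Y_1^d\oplus Y_2^d$ and identify $Y/PY$ with $C^2$. Let $A_{jk}\subseteq Y$ be the inverse image of $B_{jk}$. It is an $R$-module with $WA_{jk}=Y$ and $A_{jk}/PA_{jk}=B_{jk}$. Proposition~\ref{P:swap}, applied to $\wt s\oplus\wt s$, gives
\[A_{00}\oplus A_{11}\simeq A_{10}\oplus A_{01}.\]

A homomorphism between two of the $A_{jk}$ extends to a $W$-endomorphism of $Y$. So it induces a map $g$ of the kind considered above. By (a), in a decomposition of $A_{jk}$ into indecomposables exactly one summand $Z_{jk}$ is nonzero modulo $P$. If KS held, $Z_{00}$ would be isomorphic to $Z_{10}$ or to $Z_{01}$. Composing with the projection and the inclusion, we would obtain a map $g$ contradicting (b).

{\it Proof of (2).} Under $(*)$ take twice the pair $(W,tW)$, where $0\ne t\in P$. Otherwise take two incomparable thin minimal pairs. Denote them by $(W^{r_l},Y_l)$, $l=1,2$, and define $Y$ and $A_{jk}$ as before. Put $F=(R^{r_1})^d\oplus(R^{r_2})^d$. Then $Y\subseteq PF$, so the $(F,A_{jk})$ are minimal pairs over $R$. Since $\wt s$ has entries in $R$ it acts on $F$, and
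\[(F,A_{00})\oplus(F,A_{11})\simeq(F,A_{10})\oplus(F,A_{01}).\]
Morphisms between these four pairs extend to endomorphisms of the $W$-pair $(WF,Y)$. We conclude by (a) and (b) as in (1).
\qed

\bigskip
Over particular rings much smaller modules suffice.

\begin{example}
\label{E:three}
Let $R=\mathbb Z_{(3)}+X\mathbb Q[[X]]$, a valuation domain of Krull dimension two. Let $L=\mathbb Q(x)$, where $x^3-x+3=0$, and $O=\mathbb Z_{(3)}[x]$. The ring $S=O+XL[[X]]$ is free of rank three over $R$. For $j,k\in\{0,1\}$ put
\[B_{jk}=(x-1)^j(x+1)^kO[1/x],\qquad M_{jk}=S/(XB_{jk}+X^2L[[X]]).\]
Proposition~\ref{P:swap}, with $s=(1-x)/2$, gives $M_{00}\oplus M_{11}\simeq M_{10}\oplus M_{01}$. We check that these four modules are indecomposable and pairwise non-isomorphic.

As $x(x-1)(x+1)=-3$, we have $\mathbb Q_3\otimes L=\mathbb Q_3^3$, and the closure of $B_{jk}$ is $\mathbb Q_3\times3^j\mathbb Z_3\times3^k\mathbb Z_3$. The first factor $\ell$ is spanned by $x^2+\rho x+\rho^2-1$, where $\rho\in3\mathbb Z_3$ is a root of the cubic. The coordinates of this vector are linearly independent over $\mathbb Q$. So the algebra of $\mathbb Q$-endomorphisms of $L$ preserving $\ell$ acts faithfully on $\ell$. It is therefore commutative, and since it contains $L$ it equals $L$.

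A homomorphism $M_{jk}\to M_{j'k'}$ lifts to a matrix over $R$. Its constant term preserves $O$ and maps $B_{jk}$ into $B_{j'k'}$, so it is the multiplication by an element $c\in O$. A decomposition of $M_{jk}$ lifts to an idempotent matrix, and then $c\in\{0,1\}$, so the decomposition is trivial. An isomorphism lifts to an invertible matrix, and then $c$ is a unit of $O$, so $B_{jk}=B_{j'k'}$.
\end{example}

Incomparable objects will be obtained from the usual rank two pure submodules of a maximal immediate extension and from their breadth ideals (see \cite{FuSa}).

\begin{proposition}
\label{P:thin}
Let $W$ be a valuation domain. The following assertions hold.
\begin{enumerate}
\item If $W$ is not almost maximal, there are two incomparable thin minimal pairs over $W$.
\item If $W$ has two branching primes, there are two incomparable thin $W$-modules.
\end{enumerate}
\end{proposition}

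\textbf{Proof.}
Let $P$ be the maximal ideal and $K$ the quotient field of $W$. Let $\wt W$ be a maximal immediate extension, with quotient field $\wt K$ and valuation $\nu$. For $u\in\wt K\setminus K$ the set $\{\nu(u-a)\mid a\in K\}$ has no largest element. Put
\[I(u)=\{r\in K\mid u\notin K+r\wt W\}.\]
Then $I(a+bu)=bI(u)$ for $a,b\in K$, $b\ne0$. From $u^{-1}-a^{-1}=(a-u)/(au)$ we get $I(u^{-1})=c^{-2}I(u)$, where $c\in K$ and $\nu(c)=\nu(u)$. So a homography over $K$ multiplies $I(u)$ by a nonzero scalar.

For $u\in\wt W\setminus W$ let $Y_u=\wt W\cap(K+Ku)$. It is pure in $\wt W$ and contains $1$. Hence it is thin, and $1$ spans $Y_u/PY_u$.

Let $\varphi:Y_u\to\wt W$ be $W$-linear with $\varphi(1)$ a unit, and put $w=\varphi(u)/\varphi(1)$. If $a,r\in K$ and $\nu(r)=\nu(u-a)$, then $(u-a)/r\in Y_u$. Applying $\varphi$ gives $\nu(w-a)\ge\nu(u-a)$. So $\nu(u-w)\ge\nu(u-a)$ for all $a$. The inequality is strict because these values have no maximum, whence $\nu(w-a)=\nu(u-a)$ for all $a$. Thus
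\begin{equation}
\label{E:breadth}
w\notin K\quad\hbox{and}\quad I(w)=I(u).
\end{equation}

(1) There is a nonzero $t\in P$ such that $W/tW$ is not linearly compact. So there is $u\in\wt W\setminus(W+t\wt W)$. If $a+bu\in Y_u$ and $b\ne0$, then $b^{-1}\notin tW$, so $tb\in W$. It follows that $tY_u\subseteq F\subseteq Y_u$, where $F=W\oplus Wu$.

The pairs $(F,t^2Y_u)$ and $(W,t^3W)$ are thin and minimal. By \eqref{E:breadth}, every homomorphism $Y_u\to W$ is zero modulo $P$. In the other direction, a morphism of pairs sends $t^3W$ into $t^3F\subseteq Pt^2Y_u$. So these pairs are incomparable.

(2) Let $P_1\ne P_2$ be branching. As $W/P_l$ is not complete, there is a finitely solvable system of congruences $x\equiv a_r\pmod{rW}$, $r\in W\setminus P_l$, without solution in $W$. It has a solution $u_l\in\wt W$, and $I(u_l)=P_l$.

Suppose that a homomorphism between $Y_{u_1}$ and $Y_{u_2}$ is nonzero modulo $P$. The corresponding $w$ is a homographic transform of $u_1$ or $u_2$, so \eqref{E:breadth} gives $P_1=cP_2$ with $c\ne0$. This is impossible, since a nonzero prime $P_l$ has endomorphism ring $W_{P_l}$.
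\qed

\section{Special prime ideals}
\label{S:spec}

The following theorem is proved by comparing an order with its completion, in the manner of integral representation theory. Valuation domains with a completion of rank two, among which are those whose zero ideal is special, were already studied in \cite{Vam}.

\begin{theorem}
\label{T:spec}
Let $P$ be a special prime of a valuation domain $R$, and $W=R_P$. The following assertions hold.
\begin{enumerate}
\item If $W$ is almost maximal, then finitely generated $R$-modules have KS.
\item If $W$ is maximal, then torsion-free $R$-modules of finite rank have KS.
\end{enumerate}
\end{theorem}

\textbf{Proof.}
We keep the notation $V$, $\kappa$, $\wh V$, $\wh\kappa$. Let $\sigma$ be the nontrivial automorphism of $\wh\kappa/\kappa$. For a $\kappa$-space $E$ we write $\wh E=\wh\kappa\otimes_\kappa E$.

(1) Let $(F,A)$ be a pair over $R$ and $\Lambda$ its endomorphism ring. We must show that two decompositions of $1\in\Lambda$ into orthogonal primitive idempotents agree up to isomorphism and order.

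{\it Reduction modulo $P$.} Finitely generated $W$-modules are direct sums of cyclic modules \cite{Kap}. Hence $(WF,WA)\simeq\bigoplus_n(W,J_n)$ for some ideals $J_n$ of $W$, and the endomorphism ring $\Sigma$ of this pair is semiperfect. We call the $J_n$ {\it levels}, and a level is {\it principal} if it is a nonzero principal ideal.

Put $G=WF/PF$ and $E=WA/PA$. Only principal levels contribute to $E$. Let $G_J\subseteq G$ be spanned by the summands with $J_n\supseteq J$, and $E_J\subseteq E$ by those with $J_n\subseteq J$. These subspaces form two flags. For principal $J$, a generator of $J$ identifies their graded pieces of index $J$, which we both denote by $\gr_J$.

A morphism $(W,J)\to(W,J')$ is an element $w\in W$ with $wJ\subseteq J'$. If $J\subsetneq J'$, it induces an arbitrary map on $W/P$ and the zero map $J/PJ\to J'/PJ'$. If $J\supsetneq J'$, the first map is zero and the second is arbitrary. So the image $\ov\Sigma$ of $\Sigma$ in $\End G\times\End E$ consists of all $(\varphi,\psi)$ which preserve the flags and agree on $\gr_J$ for each principal $J$.

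The ring $\Lambda$ is the inverse image of the subring $\ov\Lambda\subseteq\ov\Sigma$ preserving $F/PF$ and $B=A/PA$. If $g\in\Sigma$ maps to zero, then $1-g$ is invertible on $WF$. Its inverse is a polynomial in $g$ which maps to $1$, so it lies in $\Lambda$. Hence the kernel of $\Lambda\to\ov\Lambda$ is contained in $\rad\Lambda$, and isomorphisms of idempotents lift. Idempotents of a semiperfect ring, such as $e\Sigma e$, lift modulo every ideal \cite{Nic}. So a primitive idempotent $e$ of $\Lambda$ stays primitive in $\ov\Lambda$. It is therefore enough to treat $\ov\Lambda$.

{\it Completion.} Let $\wh F\subseteq\wh G$ and $\wh B\subseteq\wh E$ be the closures of $F/PF$ and $B$. Let $U$ be the largest $\wh\kappa$-subspace of $\wh B$, and $U'=\sigma U$. Put
\[\Delta=\{(\varphi,\psi)\in\ov\Sigma\mid\psi U\subseteq U\}.\]
By Galois descent, $\wh\Delta$ is the subalgebra of $\wh\kappa\otimes\ov\Sigma$ preserving $U$ and $U'$. Let $\wh\Lambda$ be the subring of $\wh\Delta$ preserving $\wh F$ and $\wh B$. Then $\ov\Lambda=\Delta\cap\wh\Lambda$.

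The open submodule $\wh B/U$ contains no line, so its nonzero multiples define a Hausdorff vector space topology on $\wh E/U$. By (V3) it is bounded. Hence $\wh\Lambda$, and also its group of units, is open in $\wh\Delta$. Since $\wh\kappa$ is algebraically closed, $\wh\Lambda$ is semiperfect by Proposition~\ref{P:semi}.

For principal $J$, let $U_J$ and $U'_J$ be the images of $U\cap\wh E_J$ and $U'\cap\wh E_J$ in $\wh\gr_J$. For an idempotent $e\in\wh\Delta$ put
\[\delta_J(e)=\dim eU_J-\dim eU'_J .\]
These integers are additive, invariant under conjugation, and zero if $e\in\Delta$.

\smallskip
{\it Claim 1. Let $e$ be a primitive idempotent of $\ov\Lambda$, and $e'$ a nonzero idempotent of $e\wh\Lambda e$ with $\delta_J(e')=0$ for all $J$. Then $e'=e$.}

Call a $\wh\kappa$-space with a flag and two subspaces a {\it system}. Systems are representations of a quiver of type $D$ (or $A$). By \cite{Gab}, an indecomposable system is determined by its dimension vector. It is either a line, or a plane in which the two subspaces and some member of the flag are lines.

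Let $\Delta_0$ be the algebra of endomorphisms of $E$ preserving its flag and $U$. Let $Z$ be the image of a primitive idempotent of $\Delta_0$. The corresponding residue division algebra is $\kappa$, $\wh\kappa$ or the quaternion algebra over $\kappa$. Accordingly the system $\wh Z$ is $T$, or $T\oplus T^\sigma$ with $T\not\simeq T^\sigma$, or $T\oplus T$, where $T$ is indecomposable. Here conjugation by $\sigma$ exchanges the two subspaces.

The third case cannot occur: $Z$ and the members of its flag would have dimensions divisible by $4$, whereas one of them has dimension $2$. In the first case all $\delta_J$ vanish on $T$. In the second case the two subspaces of $T$ have different dimensions, so $T$ is a line. Then $\{T,T^\sigma\}=\{T_J^+,T_J^-\}$, where $T_J^\pm$ is the line of level $J$ with $\delta_J=\pm1$.

Modulo a nilpotent ideal, $\Delta$ is the product of $\Delta_0$ and of matrix algebras over $\kappa$, one for each non-principal level. So each simple factor of $\Delta/\rad\Delta$ is a matrix algebra over $\kappa$ or $\wh\kappa$. Each factor of the second kind is attached to a level $J$ and splits into two factors over $\wh\kappa$. The ranks of an idempotent in these two factors differ by its $\delta_J$. Conjugacy classes of idempotents are determined by such ranks. Hence $e'=gfg^{-1}$ for an idempotent $f\in e\Delta e$ and a unit $g$ of $e\wh\Delta e$.

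Take a unit $q$ of $e\Delta e$ close to $g$. Since $\wh\Lambda$ is open, $qfq^{-1}$ is a nonzero idempotent of $e\ov\Lambda e$. So it equals $e$, and $e'=e$.

\smallskip
{\it Claim 2. For each $J$, the primitive idempotents $z\in\wh\Lambda$ with $\delta_J(z)>0$ are all isomorphic. They satisfy $\delta_J(z)=1$ and $\delta_{J'}(z)=0$ for $J'\ne J$.}

Call $\xi=(x,y)$ a {\it vector} if $x\in\wh F\cap\wh G_J$ and $y\in U\cap\wh E_J$ have the same image in $\wh\gr_J$. Call $\eta=(\lambda,\mu)$ a {\it form} if $\lambda$ and $\mu$ are linear forms on $\wh G$ and $\wh E$ such that:
\begin{itemize}
\item $\lambda(\wh F)\subseteq\wh V$ and $\mu(U')=0$;
\item they vanish on the members of the flags strictly contained in $\wh G_J$ and $\wh E_J$, and induce the same form on $\wh\gr_J$.
\end{itemize}
Vectors constitute a left and forms a right $\wh\Lambda$-module. Put $\eta(\xi)=\lambda(x)=\mu(y)$. The pair of maps $\xi\eta=(x\lambda,y\mu)$ belongs to $\wh\Lambda$, because $U\subseteq\wh B$. If $\eta(\xi)=1$, then $\xi\eta$ is an idempotent with the stated values of $\delta$. Two such idempotents $\xi\eta$ and $\xi_1\eta_1$ are isomorphic by means of $\xi_1\eta$ and $\xi\eta_1$. It remains to see that $z$ has this shape.

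Let $H$ be the image of $\wh F\cap\wh G_J$ in $\wh\gr_J$. It is a free $\wh V$-module of full rank, stable under $z$. Its direct summand $H\cap zU_J$ has greater rank than its direct summand $H\cap zU_J'$. Comparing them modulo the maximal ideal of $\wh V$, we find $v\in H\cap zU_J$ and a linear map $\beta:H\to\wh V$ which vanishes on $H\cap zU_J'$ and satisfies $\beta(v)=1$.

Lift $v$ to a vector $\xi$. The linear form $\beta z$ vanishes on $U_J'$, so it lifts to a linear form on $\wh E$ vanishing on $U'$. It also lifts to $\wh F$, since $\wh F\cap\wh G_J$ is a direct summand of $\wh F$. This gives a form $\eta$ with $\eta(z\xi)=1$. Then $(z\xi)(\eta z)$ is a nonzero idempotent of $z\wh\Lambda z$, so it equals $z$.

\smallskip
{\it Conclusion.} Call a primitive idempotent $t\in\wh\Lambda$ {\it ordinary} if $\delta_J(t)\le0$ for all $J$. Denote by $z_J$ an idempotent as in Claim 2, when there is one.

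Let $e$ be primitive in $\ov\Lambda$, and decompose it into primitive idempotents of $\wh\Lambda$. Since all $\delta_J(e)$ vanish, some summand $t$ is ordinary, and at least $-\delta_J(t)$ summands are isomorphic to $z_J$. By Claim 1, $e$ is the sum of $t$ and of exactly $-\delta_J(t)$ idempotents isomorphic to $z_J$, for each $J$. So $e$ has a single ordinary summand, and it determines $e$ up to isomorphism in $\wh\Lambda$.

Now take two decompositions of $1$ into primitive idempotents of $\ov\Lambda$. The Krull--Schmidt--Azumaya theorem in $\wh\Lambda$ matches their ordinary summands. So their terms can be matched in such a way that corresponding terms $e$, $f$ are isomorphic, hence conjugate, in the semiperfect ring $\wh\Lambda$. The solutions $q\in\Delta$ of $qe=fq$ are dense among the solutions in $\wh\Delta$. Therefore one of them is a unit of $\wh\Lambda$, and so of $\ov\Lambda$. This proves (1).

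(2) Torsion-free $W$-modules of finite rank are direct sums of modules of rank one \cite{Kap}. Let $A$ be an indecomposable torsion-free $R$-module of finite rank. A rank one summand $J\not\simeq W$ of $WA$ satisfies $J=PJ\subseteq A$, so it is a summand of $A$. Hence either $WA$ is free, or $A$ has rank one.

Modules of rank one have local endomorphism rings. So such a term in one decomposition occurs in any other one, and can be cancelled \cite{Eva}. We may thus restrict ourselves to modules $A$ with $WA$ free. Then $\Sigma=M_n(W)$ and $\ov\Sigma=\End E$. The proof of (1) applies with a single level, omitting $F$, $G$, $x$ and $\lambda$. In Claim 2 one just takes $y\in zU$ and $\mu$ with $\mu(U')=0$ and $\mu(y)=1$.
\qed

\begin{example}
\label{E:spec}
Let $p$ be an odd prime. The field $\mathbb C_p$ is isomorphic to $\mathbb C$, so it has a real closed subfield $\kappa$ of index two. This subfield is not closed, since it cannot contain $\mathbb Q_p$. Hence it is dense. Let $\wh V$ be the valuation ring of $\mathbb C_p$, $V=\wh V\cap\kappa$ and $R=V+X\kappa[[X]]$. The prime $P=X\kappa[[X]]$ is special and $R_P=\kappa[[X]]$ is maximal. So both parts of Theorem~\ref{T:spec} apply, although $R/P$ is not Henselian.

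Let $S=R[\sqrt{-1}]$ and $M=S/(X\wh V+X^2\mathbb C_p[[X]])$. The argument of Example~\ref{E:three} shows that the constant terms of the endomorphisms of this presentation are the elements of $V[\sqrt{-1}]$. So $M$ is indecomposable. But $\End_R(M)$ maps onto $S/\mathfrak mS$, a product of two fields, so it is not local.
\end{example}

\section{Finitely generated modules}
\label{S:fg}

We can now state the main result.

\begin{theorem}
\label{T:main}
Let $R$ be a valuation domain. Finitely generated $R$-modules have KS if and only if one of the following conditions is satisfied.
\begin{enumerate}
\item $R/P$ is Henselian for every nonzero prime ideal $P$.
\item $R$ has a nonzero special prime $P$ such that $R_P$ is almost maximal.
\end{enumerate}
\end{theorem}

\textbf{Proof.}
Condition (2) is sufficient by Theorem~\ref{T:spec}. For (1) we use the standard argument of the Henselian case \cite{Vam,Sid}. An indecomposable finitely generated module $M$ is isomorphic to $R$ or has a nonzero annihilator $I$. In the second case $R/I$ is a Henselian local ring, because $R/\sqrt I$ is. For $g\in\End M$, the finite $R/I$-algebra generated by $g$ has no nontrivial idempotent, so it is local. Hence $\End M$ is local, and KS holds.

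Conversely suppose that KS holds and that (1) fails. By Proposition~\ref{P:val} there is a nonzero branching prime $P$. By Theorem~\ref{T:fail}(2) and Proposition~\ref{P:thin}(1), $R_Q$ is almost maximal for every nonzero branching prime $Q$. If $0\ne Q'\subsetneq Q$ is prime, then $R_Q/Q'$ is maximal, hence complete, so $Q'$ is not branching. Thus $P$ is the only nonzero branching prime. By Theorem~\ref{T:fail}(2) condition $(*)$ fails at $P$. So $P$ is special by Proposition~\ref{P:val}(4).
\qed

\begin{corollary}
Let $R$ be a valuation domain whose residue field is not algebraically closed, or in which $-1$ is a sum of squares. The following conditions are equivalent.
\begin{enumerate}
\item Finitely generated $R$-modules have KS.
\item Each indecomposable finitely generated $R$-module has a local endomorphism ring.
\item $R/P$ is Henselian for every nonzero prime ideal $P$.
\end{enumerate}
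\end{corollary}

\textbf{Proof.}
Either hypothesis excludes special primes, the first one by Proposition~\ref{P:val}(3). Apply Theorem~\ref{T:main} and its proof.
\qed

\begin{theorem}
Let $D$ be a Pr\"ufer domain. Finitely generated $D$-modules have KS if and only if $D$ is an $h$-local B\'ezout domain and, for each maximal ideal $M$, the ring $D_M$ satisfies one of the conditions of Theorem~\ref{T:main}.
\end{theorem}

\textbf{Proof.}
Assume KS and let $a$ be a nonzero nonunit. Then $D/aD$ is a finite product of rings $D/A$ with connected spectrum, each $A$ being nonzero and finitely generated. Suppose that such an $A$ lies in two maximal ideals $M\ne N$. Choose $s\in M$ with $1-s\in N$. Proposition~\ref{P:swap} gives
\[D/A\oplus D/AMN\simeq D/AM\oplus D/AN.\]
The four ideals have the same radical, so the four modules are indecomposable. By Nakayama's lemma $A\ne AM$ and $A\ne AN$, which contradicts KS. So $D$ is $h$-local.

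Let $I$ be a proper invertible ideal. Since $D/I$ is semilocal, $I=bD+I^2$ for some $b\ne0$. The ideal $I'=bI^{-1}$ is comaximal with $I$, so $I\oplus I'\simeq D\oplus bD$. By KS, $I$ is principal. Thus $D$ is B\'ezout.

Now let $D$ be any $h$-local B\'ezout domain. A finitely generated module is the direct sum of a free module and of its torsion submodule. The latter is canonically the direct sum of its finitely many nonzero localizations. Since $D_M/aD_M$ is a factor of $D/aD$ for $a\ne0$, every finitely generated torsion $D_M$-module occurs in this way, with the same endomorphisms over $D$ and $D_M$. So KS holds over $D$ if and only if it holds over each $D_M$.
\qed

\section{Torsion-free modules of finite rank}
\label{S:tf}

The same constructions apply to an arbitrary domain through its overrings.

\begin{theorem}
\label{T:tf}
Let $D$ be a domain and $R$ its integral closure. The following assertions hold.
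\begin{enumerate}
\item If $R$ is a Henselian valuation domain, then torsion-free $D$-modules of finite rank have KS.
\item If they have KS, then $R$ is a valuation domain. Moreover, either $R$ is Henselian, or it has exactly one branching prime and this prime is special.
\end{enumerate}
\end{theorem}

\textbf{Proof.}
(1) By Proposition~\ref{P:semi}, the indecomposable modules have local endomorphism rings.

(2) A $D$-linear map between torsion-free modules over an overring of $D$ is linear over that overring. So all overrings inherit KS.

Let $V$ be a valuation overring. By Theorem~\ref{T:fail}(1) and Proposition~\ref{P:thin}(2), a branching prime of $V$ does not satisfy $(*)$ and strictly contains at most one branching prime. So $V$ has at most two of them. Suppose that $P\subsetneq Q$ are both branching. Proposition~\ref{P:val}(4), applied to $V_Q$, shows that $P$ is special. Then $\kappa(Q)$ is algebraically closed, which is absurd. Hence $V$ is Henselian or has a single branching prime, which is special.

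It remains to prove that the valuation overrings form a chain, for their intersection $R$ is then one of them. Suppose that $V_1$ and $V_2$ are incomparable. Their images $\ov V_1$, $\ov V_2$ in the residue field $k$ of $V_1V_2$ are independent.

Every extension of $\ov V_l$ to $k(\sqrt{-1})$ is Henselian. This is clear if $\ov V_l$ is Henselian. Otherwise $\ov V_l$ has a Henselian localization with real closed residue field. The extension then has a Henselian localization with algebraically closed residue field, so it has no branching prime.

By (V2), $k(\sqrt{-1})$ is separably closed. Its value groups are thus divisible by some prime number, and their subgroups of finite index have no least positive element. So the maximal ideals of $V_1$ and $V_2$ are not principal. The overring $T=V_1\cap V_2$ has two maximal ideals $M_1$, $M_2$, with $T_{M_l}=V_l$, and they are not principal either. Then $M_1\oplus M_2\simeq T\oplus(M_1\cap M_2)$ contradicts KS.
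\qed

\begin{corollary}
For torsion-free modules of finite rank, the following assertions hold.
\begin{enumerate}
\item Let $D$ be a domain which is noetherian, or in which $-1$ is a sum of squares (for instance, of positive characteristic). Then KS holds over $D$ if and only if its integral closure is a Henselian valuation domain.
\item KS holds over a valuation domain of Krull dimension one if and only if it is Henselian or its zero ideal is special.
\end{enumerate}
\end{corollary}

\textbf{Proof.}
If $P$ is a special prime of $R$, then $R/P$ is formally real and has a nonzero divisible value group. The first property is excluded if $-1$ is a sum of squares in $D$. The second is excluded if $D$ is noetherian, since $R$ is then a Krull domain. So (1) follows from Theorem~\ref{T:tf}. For (2) use in addition Theorem~\ref{T:spec}(2) with $P=0$.
\qed

\begin{remark}
In contrast with Theorem~\ref{T:main}, Theorem~\ref{T:tf} is not a complete characterization. When $R$ has a single branching prime $P$ and $P$ is special, we have proved KS only for $D=R$ and $R_P$ maximal. The other domains with such an integral closure are not classified here.
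\end{remark}

\end{document}
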